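# Singular enhancement of the localization length of electron-hole pairs in a one-dimensional random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an electron and a hole with onsite interaction $U$ in two independent one-dimensional random potentials with Cauchy distribution. For every disorder strength we prove that a weak interaction of either sign increases the localization length $\lambda_2$ at the band centre. The increase exceeds every power of $U$: we obtain $1/\lambda_2(0)-1/\lambda_2(U)\ge|\ln|U||^{-2-o(1)}$ for small $U$ outside a set of vanishing logarithmic density. For constant $U$ this holds at distances up to an arbitrary power of $1/|U|$. It holds at infinite distance if $U$ carries a random modulation, which may be as small as $\exp(-|U|^{-K})$ for any fixed $K$.

PACS numbers: 71.55.Jv, 72.15.Rn, 71.35.-y

---

A single particle (SP) in a one-dimensional random potential is localized at any disorder, on a length $\lambda_1$. Shepelyansky [1] and Imry [2] argued that two interacting particles travel a larger distance $\lambda_2\propto U^2\lambda_1^2$, while von Oppen *et al.* [3] found an enhancement linear in $|U|$. Leadbeater, Römer and Schreiber [4] took up the case of an interacting electron and hole (IEH) in two different potentials. Their data for up to 251 sites also show an enhancement, which they fit at small $U$ by a term proportional to $|U|\lambda_2(0)^{1.6}$. Simulations with a common potential have since reached 20000 sites [5,6] and again give a linear law at small $U\lambda_1$. The rigorous results known to us [7] bound the localization length from above. None shows that the interaction increases it.

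Here we prove such an increase for the IEH Hamiltonian

$$H=h^1\otimes 1+1\otimes h^2+U\sum_n|n,n\rangle\langle n,n|,\qquad (h^i\psi)_n=-\psi_{n+1}-\psi_{n-1}+\epsilon^i_n\psi_n \tag{1}$$

on the infinite chain. The $\epsilon^i_n$ are independent. In place of the box distribution of Ref. [4] we take the Cauchy density $W/\pi(W^2+\epsilon^2)$ of the Lloyd model [8]. At the band centre, $\lambda_1=1/\gamma$ with $2\sinh\gamma=W$. Following Refs. [3,4,6], we use the Green function between doubly occupied sites,

$$\frac1{\lambda_2(U,M)}=-\frac1M\,\mathbb E\ln|G_2(0,M)|,\qquad G_2(m,m')=\langle m,m|(H+i\eta)^{-1}|m',m'\rangle . \tag{2}$$

Fix $W>0$ and $K\ge1$. The positive constants $c,C$ depend only on these two numbers. Let $T$ be large, put $\Lambda=\ln T$, and let $\eta$ be any number in $(0,e^{-T}]$.

**Theorem 1.** *Let $T^5\le M\le e^{KT}$. For all $U$ with $\ln(1/|U|)$ in $[T,2T]$, except in a subset of length at most $C\Lambda^2$,*

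$$\frac1{\lambda_2(0,M)}-\frac1{\lambda_2(U,M)}\ \ge\ \frac1{T^2\Lambda^{27}}. \tag{3}$$

**Theorem 2.** *Replace $U$ at site $n$ by $U+\kappa y_n$, where the $y_n$ are independent standard Cauchy variables and $\exp(-e^{KT})\le\kappa\le e^{-2T}$. Then the limit $1/\xi_2(U)=\lim_{M\to\infty}1/\lambda_2(U,M)$ exists. For all $U$ with $\ln(1/|U|)$ in $[T,2T]$, except in a subset of length at most $C\Lambda^2$,*

$$\frac2{\lambda_1}-\frac1{\xi_2(U)}\ \ge\ \frac1{T^2\Lambda^{27}}. \tag{4}$$

The exceptional subsets may depend on $M$, $\eta$ and $\kappa$.

The following picture guides the proof but is not used in it. At $U=0$ the division of the energy into $x$ and $-x$ is conserved. Each stretch of length $L$ has its own best division, which improves the amplitude by about $\exp(L^{1/3})$. A collision lets the pair change $x$ at the price $|U|$. This pays for $L\sim T^3$ and gains $T^{-2}$ per site. A related inverse-logarithmic "coupling sensitivity" was found by Daido [9] for coupled maps and by Zillmer and Pikovsky [10] for coupled chains, and has been proved for certain $2\times2$ matrix products [11]. In the present problem the channels form a continuum, and the amplitudes for different collision sites can cancel.

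To exclude such cancellations we combine Lloyd's complex potentials with subharmonicity, whose use for Lyapunov exponents goes back to Herman [12]. Absorb the regulator into the potentials, $v^i_n=\epsilon^i_n+i\eta/2$. Then $v^i_n$ is distributed as the point where a planar Brownian motion started at $i(W+\eta/2)$ first meets the line $\operatorname{Im}v=\eta/2$. We write $W$ for $W+\eta/2$, which changes $\gamma$ by a negligible $O(\eta)$. A site with potential $iW$ is called *clean*.

**Lemma 1.** *Let $\operatorname{Im}U\ge0$. Visit finitely many sites in turn. At each, replace the potential by the exit point of the Brownian motion from a smaller domain, which may depend on the values already drawn. Make all other sites clean. Then $\mathbb E\ln|G_2|$ does not increase.*

*Proof.* $G_2$ is analytic and bounded in each potential, so $\ln|G_2|$ is subharmonic. Stopping a Brownian motion earlier, or at once, cannot raise its mean. It remains to treat the infinitely many distant sites. If those with $|n|>N$ are made clean, the mean is nondecreasing in $N$ and the Green function converges to the original one. Fatou's lemma gives the claim. ∎

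We shall need some SP formulae. Let $R(x;m,m')=\langle m|(h-x)^{-1}|m'\rangle$. In the clean chain

$$R=\chi\,\omega^{|m-m'|},\qquad \omega+\omega^{-1}=iW-x,\quad|\omega|<1,\qquad \chi=(\omega^{-1}-\omega)^{-1}.$$

For real $x$, the rate $\gamma(x)=-\ln|\omega(x)|$ obeys $4\cosh\gamma(x)=|x+iW-2|+|x+iW+2|$. Its only minimum is at $x=0$, and

$$\Omega(x):=\omega(x)\omega(-x)=-e^{-2\gamma(x)},\qquad 2\gamma(x)=2\gamma+ax^2+O(x^4),\quad a>0 .$$

For general potentials, $R(x;m,m')=R(x;m,m)\,\mu_{m+1}\cdots\mu_{m'}$, with Weyl functions $\mu_n=1/(v_n-x-\mu_{n+1})$. We use two standard consequences.

(a) Changing a potential in $[m,m']$ from $iW$ to $v$ multiplies $R(x;m,m')$ by $(iW-w)/(v-w)$. Here $w$ is independent of $v$, and $\operatorname{Im}w\le\operatorname{Im}x$.

(b) At a clean site $|\mu_n|\le C$, and the ratio $(\mu-\omega)/(\omega^{-1}-\mu)$ is multiplied by $\omega^2$. Thus $s$ clean sites bring $\mu$ within $C|\omega|^{2s-C}$ of $\omega$. If all of $[m,m']$ is clean and $x$ is real, then $|R|\le Ce^{-\gamma(x)(m'-m-C)_+}$, whatever the other potentials are.

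Finally, for small $U$,

$$G_2=g-Ug^2+U^2g^3-\dots,\qquad g(m,m')=\frac i{2\pi}\int R^1(x;m,m')\,R^2(-x;m,m')\,dx . \tag{5}$$

We begin with $U=0$, where $\lambda_2=\lambda_1/2$ is expected [3,13]. We claim that

$$-C\sqrt{\ln M/M}\ \le\ \frac1{\lambda_2(0,M)}-\frac2{\lambda_1}\ \le\ C\Big(\frac{\ln M}M+\eta\Big). \tag{6}$$

For the right inequality, make all sites clean by Lemma 1. The integrand in (5) then has constant sign, so $|g(0,M)|\ge cM^{-1/2}e^{-2\gamma M}$.

For the left inequality, take the original potentials and $s=\sqrt{\ln M/M}$. The logarithm of the modulus of the factor in (a) has mean zero, and its exponential moments of order $\pm\frac12$ are bounded uniformly in $w$. Inserting the potentials one at a time and using (b) gives, on a chain or half-chain,

$$\mathbb E|R(x;m,m')|^s\le C\exp\big[-s\gamma(x)(m'-m-C)_++Cs^2(m'-m)\big], \tag{7}$$

and likewise with $2s$ in place of $s$.

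The operator $h^1$ has a basis of eigenfunctions $\phi_\alpha$, and spectral averaging gives $\int d\epsilon^1_k\sum_\alpha\phi_\alpha(k)^2\delta(x-E_\alpha)=1$ [14]. Now

$$|\phi_\alpha(0)\phi_\alpha(M)|^s\le\sum_k\phi_\alpha(k)^2\,\Big|\frac{\phi_\alpha(0)}{\phi_\alpha(k)}\frac{\phi_\alpha(M)}{\phi_\alpha(k)}\Big|^s .$$

The two ratios are half-chain Green functions at energy $E_\alpha$ that do not involve $\epsilon^1_k$. Spectral averaging, the Schwarz inequality and (7) therefore give

$$\mathbb E\sum_\alpha|\phi_\alpha(0)\phi_\alpha(M)|^s\le CMe^{-s\gamma M+Cs^2M}.$$

We have $G_2(0,M)=\sum_\alpha\phi_\alpha(0)\phi_\alpha(M)\langle0|(h^2+E_\alpha+i\eta)^{-1}|M\rangle$. Applying (7) to the hole yields $\mathbb E|G_2|^s\le CMe^{-2s\gamma M+Cs^2M}$. Jensen's inequality completes the proof of (6).

We turn to $U\neq0$. In view of (6), Theorem 1 follows from the next statement.

**Proposition.** *Let $T^5\le M\le e^{KT}$. There is a set $\mathcal E$ of length at most $C\Lambda^2$ such that, for $\operatorname{Im}U\ge0$ and $\ln(1/|U|)\in[T,2T]\setminus\mathcal E$,*

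$$\mathbb E\ln|G_2(0,M)|\ge-2\gamma M+cM\,T^{-2}\Lambda^{-26}. \tag{8}$$

The proof has six steps. Steps (i)–(iii) construct an electron potential and collision sites with a large amplitude. Step (iv) isolates that amplitude, and steps (v) and (vi) bound $G_2$ by it. Throughout,

$$\delta=\frac1{T\Lambda^6},\qquad L=\lceil T^3\Lambda^{27}\rceil,\qquad b=\lceil10\gamma^{-1}\ln(1/\delta)\rceil .$$

**(i)** Call an electron site *active* if its potential is the exit point from the half disc $\operatorname{Im}v>\delta$, $|v-i\delta|<1/\delta$. The arc has probability $O(\delta)$. On the straight edge the density is at most a Cauchy density, and it is bounded below on bounded sets. Analytic functions of $v$ average to their value at $iW$.

A *cell* consists of $2n_0+1$ active sites, with $n_0<b$. Let $h_c(x)$ be the matrix $h^1-x$ on the cell, with $-\omega(x)$ added at both end sites. Let $h_0(x)$ be its clean counterpart. The logarithm of the transmission amplitude of the cell in a clean chain is

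$$Y_c(x)=\ln\big[\det h_0(x)/\det h_c(x)\big].$$

It is analytic in the potentials and in the strip $|\operatorname{Im}x|<\delta/2$, and it vanishes for a clean cell. Hence $\mathbb EY_c(x)=0$, and $\mathbb EY_c'(0)^k=0$ for $k\ge1$.

**Lemma 2.** *In the strip, $|Y_c'|\le Cb/\delta$ and $\mathbb E|Y_c'|^2\le Cb^2/\delta$. For a suitable $n_0$, $\mathbb E|Y_c'(0)|^2\ge c/\delta$.*

*Proof.* Let $\Pi$ project on the two end sites. Then $Y_c'$ is $\operatorname{tr}[h_c^{-1}(1+\omega'\Pi)]$ minus its clean value. Each diagonal element of $h_c^{-1}$ has the form $1/(v-w)$ with $\operatorname{Im}w\le\delta/2$. This gives both upper bounds.

For the lower bound we use a finite version of an identity from Kotani theory [15]. At $x=0$ put $\mu^{(0)}=\omega$, $\mu^{(j)}=1/(v_j-\mu^{(j-1)})$ with active $v_j$, and $u_j=-\operatorname{Im}\mu^{(j)}$. Then

$$u_j=|\mu^{(j)}|^2(\operatorname{Im}v_j+u_{j-1}),\qquad \mathbb E\ln|\mu^{(j)}|=-\gamma .$$

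Take logarithms and sum over $j\le b$. We have $\mathbb E\ln u_b\ge\ln\delta-2\gamma$, and the arcs contribute $O(b\delta\Lambda)$. Hence

$$\sum_{j=0}^{b-1}\mathbb E\ln(1+\delta/u_j)\ge2\gamma b-\ln(1/\delta)-C\ge\gamma b .$$

Choose $n_0$ so that its term is at least $\gamma$. We have $\delta/u_j\le|\mu^{(j)}|^{-2}$, and $|\mu^{(j)}|^{\pm1}$ exceeds $s$ with probability at most $C/s$. So $\ln(1+\delta/u_{n_0})$ has a bounded second moment. By the Paley–Zygmund inequality, $u_{n_0}\le C\delta$ and $|\mu^{(n_0)}|\le C$ hold together with probability at least $c$.

The central element of $h_c^{-1}(0)$ is $1/(v-\mu_--\mu_+)$, where $\mu_\pm$ are independent copies of $\mu^{(n_0)}$. With probability at least $c\delta$, its imaginary part is therefore below $-c/\delta$. All diagonal elements have negative imaginary part, and those at the ends are $O(1)$. On this event $|Y_c'(0)|\ge c/\delta-Cb$, which proves the claim. ∎

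**(ii)** Lay $\lfloor M/3L\rfloor$ consecutive *blocks* of length $3L$, starting at the origin. Between the positions $L/3$ and $2L/3$ of each block we draw cells one after another, separated by $b$ clean sites. Let $Y$ be the sum of their $Y_c$, and define

$$\mathcal N(Y)^2=\int_{|\operatorname{Im}x|<\delta/2}|Y'(x)|^2\frac{d^2x}{\delta^2+|x|^2}.$$

We stop after $n=\lfloor L/\Lambda^3\rfloor$ cells, or as soon as $\mathcal N(Y)>B:=C_1T^2\Lambda^{16}$. The cells occupy at most $CL/\Lambda^2$ sites.

$Y$ is a martingale, so Lemma 2 gives $\mathbb E\mathcal N^2\le Cnb^2/\delta\le B^2/2$ for large $C_1$. All $n$ cells are thus used with probability at least $\frac12$, and always $\mathcal N\le2B$. For $|\operatorname{Im}x|\le\delta/3$, the mean value inequality and (a) give

$$|Y'(x)|\le CB(1+|x|/\delta),\qquad|\operatorname{Re}Y(x)|\le CL/\Lambda . \tag{9}$$

Put $\zeta=Y'(0)$. Optional stopping gives $\mathbb EY(0)=\mathbb E\zeta^2=\mathbb E\zeta^4=0$ and $\mathbb E|\zeta|^2\ge cn/\delta$. In particular $\mathbb E(\operatorname{Re}\zeta^2)^2=\frac12\mathbb E|\zeta|^4$. Since $|\zeta|\le CB$,

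$$\mathbb E(\operatorname{Re}\zeta^2)_+=\tfrac12\mathbb E|\operatorname{Re}\zeta^2|\ge c\,\frac{(\mathbb E|\zeta|^2)^2}{B^2}\ge cLT\Lambda . \tag{10}$$

In each block we now mark position $L$ if $\operatorname{Re}\zeta^2>0$, and position $2L$ otherwise. We also mark the boundaries between blocks. Call the marked sites $k_1<\dots<k_r$, and set $k_0=0$, $k_{r+1}=M$. Then $r$ is of order $M/L$. The *link* $j$, from $k_{j-1}$ to $k_j$, has length $\ell_j\in[L,5L]$. For a link without cells we set $Y=0$.

At each marked site we put a *defect*: the electron potential is $iW+\beta_j$, with $\beta_j$ uniform on the circle $|\beta_j|=W/4$. All other electron sites are clean. Lemma 1 permits this whole construction.

**(iii)** Let $p$ be analytic and bounded for $|\operatorname{Im}x|\le\delta/4$, and let $e$ be an integer with $|e|\le L/4$. We claim that for each link

$$\frac i{2\pi}\int p(x)\chi(x)\chi(-x)\,\Omega(x)^{\ell_j+e}e^{Y(x)}dx=A_j\,\Omega(0)^e\Big[p(0)+O\big(\Lambda^{-5}e^{C\delta|e|}\sup|p|\big)\Big], \tag{11}$$

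$$\ln|A_j|=-2\gamma\ell_j+\operatorname{Re}Y(0)+\frac{\operatorname{Re}\zeta^2}{4a\ell_j}+O(T). \tag{12}$$

To see this, put $\ell=\ell_j+e$ and $S=Y+\ell\ln(-\Omega)$. Note that $B/L\delta=O(\Lambda^{-5})$ and $B^2/L=O(T\Lambda^5)$. By (9), $S''=-2a\ell\,[1+O(\Lambda^{-5})]$ for $|x|\le\delta/8$. There is thus a unique saddle $x_*=O(\Lambda^{-5}\delta)$ in this disc, and

$$S(x_*)=S(0)+\frac{\zeta^2}{4a\ell}\,[1+O(\Lambda^{-5})].$$

Move the contour to the horizontal line through $x_*$. For $|x|\le1$ on this line, $\operatorname{Re}[S(x)-S(x_*)]\le-c\ell|x-x_*|^2$. Near the saddle this follows from the estimate on $S''$, and for $|x-x_*|\ge\delta/10$ from the first bound in (9). By the second bound in (9), the range $|x|>1$ contributes a relative amount $e^{-cL}$.

Cauchy's estimate gives $p(x)-p(0)=O(|x|\sup|p|/\delta)$, and the Gaussian width $L^{-1/2}$ is below $\Lambda^{-5}\delta$. Finally $\partial_\ell S(x_*)=-2\gamma+O(\delta^2)$ controls the dependence on $e$. Laplace's method now gives (11) and (12).

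By the choice of marks, a link with cells has

$$\frac{\operatorname{Re}\zeta^2}{\ell_j}=\frac{\operatorname{Re}\zeta^2+(\operatorname{Re}\zeta^2)_+}{2L}.$$

Together with (10) and (12) this yields

$$\sum_j\mathbb E\ln|A_j|\ge-2\gamma M+c\,rT\Lambda . \tag{13}$$

**(iv)** Give the hole the potential $iW+z_j$ at $k_j$ and $iW-z_j$ at $k_j+1$, and let its other sites be clean. We call this pair the *dipole* $j$ and locate it at $k_j+\frac12$. For $|z_j|\le W/4$ and complex $|U|\le W/4$, the Green function is analytic and bounded by $2/W$. Define

$$F(U)=\partial_{z_1}\cdots\partial_{z_r}G_2(0,M)\big|_{z=0}.$$

**Lemma 3.** *For $e^{-\gamma L/100}\le|U|\le e^{-\gamma L/200}$ and every realization,*

$$\ln|F(U)|=r\ln|U|+\sum_j\ln|A_j|+O(r).$$

*Proof.* Write $\tilde\omega=\omega(-x)$. To first order, a dipole at $k+\frac12$ changes $R^2(-x;m,m')$ by

$$-z\,\chi(-x)^2\big(\tilde\omega^{|m-k|+|m'-k|}-\tilde\omega^{|m-k-1|+|m'-k-1|}\big).$$

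This vanishes if $m$ and $m'$ lie on opposite sides of the dipole. Otherwise it equals $\mp z\chi(-x)\tilde\omega^{\ell}$, where $\ell$ is the length of the path $m\to k+\frac12\to m'$. The upper sign applies on the left. A differentiated dipole therefore reflects but does not transmit.

By (5), $F$ is then a sum over *itineraries*. These are sequences of points from $0$ to $M$, consisting of collisions at arbitrary sites and of each dipole exactly once, with a reversal of direction at each dipole. A collision has weight $-U$. The flight between successive collisions or end points $m,m'$ has weight

$$\pm\frac i{2\pi}\int R^1(x;m,m')\,\chi(-x)\,\tilde\omega^{\ell}\,dx ,$$

where $\ell$ is its length through the dipoles it visits.

At most $C(L+|m-m'|)/\Lambda^2$ electron sites between $m$ and $m'$ are not clean. By (a), each multiplies $R^1$ by at most $C\delta^{-2}$. With (b), and $|g|\le1/W$ for $\ell=0$, every flight has weight at most

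$$\exp\big[CL/\Lambda-(\gamma-C/\Lambda)|m-m'|-\gamma\ell\big]. \tag{14}$$

The *zone* $j$ consists of the sites within $L/10$ of dipole $j$. Call $j$ a *cut* of an itinerary if dipole $j$ is adjacent in the sequence to a collision in zone $j$, all earlier points lie left of the zone, and all later points lie right of it. For a collision at $m$ in this zone put

$$d(m)=|2m-2k_j-1|,\qquad w_j(m)=\operatorname{sgn}(m-k_j-\tfrac12)\,\omega(0)^{d(m)}.$$

This is the extra factor at $x=0$ due to the reflection, which precedes the collision if $m\le k_j$ and follows it otherwise. We count $0$ and $r+1$ as cuts, with one-point zones, $d=0$ and $w=1$.

The weight factorizes at the cuts. Consider the pieces between consecutive cuts $i<j$ that run from $m$ to $m'$, and put $q=j-i$. Let $K_{ij}(m,m')$ be their total weight, omitting the collisions at $m$ and $m'$, divided by

$$(-U)^{q-1}A_{i+1}\cdots A_j\,\Omega(0)^{(m'-k_j)-(m-k_i)}$$

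and by the factors $w$ of the end reflections they contain. Then $F=(-U)^rA_1\cdots A_{r+1}X_{r+1}$, where

$$X_0=1,\qquad X_j(m')=\sum_{i<j}\sum_mX_i(m)\,w_i(m)\,K_{ij}(m,m'). \tag{15}$$

A piece is *regular* if $q=1$ and it has no intermediate collision. To evaluate it, insert the cells one at a time. By (b), the Weyl functions at their ends are $\omega+O(\delta^{19})$. Each cell thus multiplies $R^1$ by $e^{Y_c}[1+O(\delta^{10})]$, and there are at most $\delta^{-4}$ cells.

The defect $j$ has reflection amplitude $\varrho_j=-\beta_j\chi/(1+\beta_j\chi)$. Put

$$f_j^\pm(m)=1+\varrho_j\,\omega^{2\max(\pm(m-k_j),\,0)},$$

with $f^\pm=1$ at the two end points. All other multiple reflections are $O(e^{-cL})$. Hence, uniformly in the strip,

$$R^1(x;m,m')=\chi\,\omega^{m'-m}e^{Y}f^+_{j-1}(m)f^-_j(m')\,[1+O(\delta)].$$

By (11), the regular part of $K_{j-1,j}$ is

$$f^+_{j-1}(m)f^-_j(m')+O\big(\Lambda^{-5}e^{C\delta[d(m)+d(m')]}\big), \tag{16}$$

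where from now on $f^\pm$, $\varrho_j$ and $\omega$ are taken at $x=0$.

Next consider any other piece. It has $p$ intermediate collisions and $q'=q-1$ intermediate dipoles, with $p+q'\ge1$. Let $D$ be the total length of its leftward steps, apart from the end reflections. By (9), (12) and (14), its contribution to $K_{ij}$ is at most

$$|U|^{p-q'}\,e^{C(p+q)L/\Lambda}\,e^{-2\gamma D}. \tag{17}$$

Look at the interval of radius $L/3$ about an intermediate dipole. Suppose it contains at most one collision and less than $L/10$ of leftward motion. The leftward step at the dipole must then join it to a collision in its zone. Any other leftward step meeting the interval would cover more than $L/10$ of it. The dipole would therefore be a cut, which is excluded.

So if $q''$ of these disjoint intervals contain at least $L/10$ of leftward motion, then $D\ge q''L/10$ and $p\ge2(q'-q'')$. In the given range of $U$,

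$$|U|^{p-q'}e^{-\gamma D}\le|U|^{p-q'+2q''}\le|U|^{(p+q')/4}.$$

The remaining factor $e^{-\gamma D}$ is at most $C\prod e^{-|\text{step}|/M}$. Summing over the positions of the points therefore costs at most $(CM)^{p+q}$. Since $\ln M\le KT\ll L$, these pieces contribute at most $e^{-cLq}$ to $K_{ij}$.

Now put $Z_j=\sum_mX_j(m)w_j(m)f_j^+(m)$ and $\|X_j\|=\max_m|X_j(m)|e^{-\gamma d(m)/2}$. A geometric series gives, up to $O(e^{-cL})$,

$$V_j:=\sum_mw_j(m)f_j^+(m)f_j^-(m)=-\varrho_j(1+\varrho_j)\frac{\omega}{1+\omega^2},$$

so that $c\le|V_j|\le C$. Assume that $\|X_i\|\le C_2|Z_i|$ and $|Z_i|\ge c_2|Z_{i-1}|$ for all $i<j$. Then (15), (16) and the bound on the other pieces give

$$X_j=Z_{j-1}[f_j^-+o(1)],\qquad Z_j=Z_{j-1}[V_j+o(1)],$$

with errors that vanish uniformly as $T\to\infty$. For suitable $c_2$ and $C_2$ the assumption thus propagates to $j$. It follows that $\ln|X_{r+1}|=O(r)$. ∎

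**(v)** We now pass to the required values of $U$. Let $\phi(\sigma)$ be $2\gamma M$ plus the average of $\mathbb E\ln|F|$ over the circle $|U|=e^{-\sigma}$. By Jensen's formula, $\phi$ is convex and nonincreasing. Cauchy's estimate gives $|F|\le e^{CM}$.

Lemma 3 determines $\phi$ up to $O(r)$ at $\sigma=\gamma L/200$ and $\sigma=\gamma L/100$. A convex function lies above the extrapolation of its chord. With (13) this gives

$$\phi_0:=c\,rT\Lambda\le\phi(\sigma)\le CM\qquad(T/4\le\sigma\le3T). \tag{18}$$

Let $\nu$ be the expected counting measure of $\ln(1/|U_0|)$ over the zeros $U_0$ of $F$ in the disc $|U|<e^{-T/2}$. For $\sigma\ge T/2$, its mass to the right of $\sigma$ is $-\phi'(\sigma)$. Its total mass is therefore at most $CM$.

Apply the Poisson–Jensen formula in this disc. For every $U$ with $|U|=e^{-\sigma}$ and $\sigma\in[T,2T]$,

$$\mathbb E\ln|F(U)|+2\gamma M\ge\phi(\sigma)-\int k(\sigma-\sigma')\,d\nu(\sigma')-CMe^{-T/2},\qquad k(s)=-\ln(1-e^{-|s|}).$$

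The last term bounds the variation of the harmonic part, by Harnack's inequality, and the contribution of the image zeros. The kernel $k$ is integrable.

By (18), we can cut $[T,2T]$ into $O(\Lambda)$ intervals on each of which $\phi$ varies by at most a factor 2. Consider one with left end $\alpha$.

- The mass of $\nu$ to the right of $\alpha+1$ is at most $\phi(\alpha)$. By Markov's inequality, it contributes more than $\phi(\alpha)/8$ to the integral only for a set of $\sigma$ of length $O(1)$.
- The remaining mass contributes at most $CMT^{-5}\ll\phi_0$ once $\sigma\ge\alpha+1+5\Lambda$.

Removing the excluded values from all intervals defines a set $\mathcal E$ of length $O(\Lambda^2)$. Outside it,

$$\mathbb E\ln|F(U)|\ge-2\gamma M+\phi_0/4 . \tag{19}$$

**(vi)** Finally we remove the derivatives. In Lemma 1, let the $2r$ hole potentials at $k_j$ and $k_j+1$ be independent and uniform on the circle $|v-iW|=W/4$. Let $I$ be the average of $\ln|G_2(0,M)|$ over them. The original $\mathbb E\ln|G_2(0,M)|$ is at least $\mathbb EI$.

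Put $\rho=M^{-2}$. By Cauchy's estimate, there are dipole strengths $|z_j|\le\rho W/4$ for which $|G_2|\ge(\rho W/4)^r|F|$. The Poisson kernel of the polydisc at this point is at least $1-4r\rho$. The function $\ln(2/W)-\ln|G_2|$ is nonnegative and superharmonic in each variable. Therefore

$$(1-4r\rho)\,[\ln(2/W)-I]\le\ln(2/W)-\ln|F|+r\ln(4/\rho W).$$

Take expectations and use (19). The right side is $O(M)$ and $r\rho M\le1$, so

$$\mathbb EI\ge-2\gamma M+\phi_0/4-r\ln(4M^2/W)-C .$$

The last two terms are $O(rT)$, while $\phi_0=crT\Lambda$. As $r\ge cM/L$, this is (8). The Proposition and Theorem 1 are proved.

To reach infinite distance we use the modulation of Theorem 2. Put $a(n)=\mathbb E\ln|G_2(0,n)|$. The proof of Lemma 1 applies also to the $y_n$, so $a(n)$ is at least its value for the constant interaction $U+i\kappa$. In particular $a(1)$ is finite, because $g(0,1)\ne0$ in the clean chain and $U$ is small.

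The interaction at site $n$ is a rank-one perturbation. As a function of $y=\kappa y_n$, the amplitude $f=G_2(0,n+m)$ is therefore a Möbius function, with

$$f'=-G_2(0,n)\,G_2(n,n+m).$$

Its logarithmic derivative is a difference of at most two terms $1/(y-w)$, with $w$ independent of $y$. Thus $\mathbb E\ln|f'/f|\le\ln(C/\kappa)$, and translation invariance gives

$$a(n+m)\ge a(n)+a(m)-\ln(C/\kappa).$$

By Fekete's lemma, $a(n)/n$ converges. Its limit is at least $[a(M)-\ln(C/\kappa)]/M$ for every $M$.

Choose $M=\lfloor e^{(K+1)T}\rfloor$, so that $\ln(C/\kappa)/M=O(e^{-T})$. Apply the Proposition to $U+i\kappa$, with $K+1$ in place of $K$. Since $\kappa\le|U|$, the derivative of $\ln|U+i\kappa|$ with respect to $\ln|U|$ lies in $[\frac12,1]$. The exceptional set therefore still has length $O(\Lambda^2)$. This proves Theorem 2.

We can now compare with the proposed fits. Eq. (3) implies

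$$\lambda_2(U)-\lambda_2(0)\ge\lambda_2(0)^2\,|\ln|U||^{-2-o(1)} .$$

For Cauchy disorder of any fixed strength, the ratio of this enhancement to $|U|^\alpha$ diverges for every $\alpha>0$ as $U\to0$ outside the exceptional sets. Neither the quadratic law [1,2] nor the linear law [3,4] can therefore be the weak-interaction asymptotics at large $M$. This does not conflict with the simulations, which use box disorder and much larger $U$. We note that Ref. [16] found a logarithm to be the best empirical fit to a scaling parameter for $0.1\le U\le1$.

In conclusion, we have proved that a weak onsite interaction enhances the localization length of an electron-hole pair at the band centre, at every strength of Cauchy disorder. The enhancement is singular in $U$. Several questions remain open. We have not treated box disorder or removed the exceptional values of $U$. For exactly constant $U$ we have not taken $M$ beyond all powers of $1/|U|$. The picture given above suggests that the exponent 2 in (3) is exact, but we have not proved a matching upper bound. Our results also do not determine the growth of $\lambda_2/\lambda_1$ as $W\to0$.

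---

[1] D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).

[2] Y. Imry, Europhys. Lett. **30**, 405 (1995).

[3] F. von Oppen, T. Wettig, and J. Müller, Phys. Rev. Lett. **76**, 491 (1996).

[4] M. Leadbeater, R. A. Römer, and M. Schreiber, *Formation of electron-hole pairs in a one-dimensional random environment*, cond-mat/9806350.

[5] K. M. Frahm, Eur. Phys. J. B **89**, 115 (2016).

[6] D. Thongjaomayum, A. Andreanov, T. Engl, and S. Flach, arXiv:1908.06643.

[7] V. Chulaevsky and Y. Suhov, arXiv:0705.0657; M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009); T. Ekanga, arXiv:1312.4180.

[8] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[9] H. Daido, Prog. Theor. Phys. **72**, 853 (1984).

[10] R. Zillmer and A. Pikovsky, Europhys. Lett. **60**, 889 (2002).

[11] G. Giacomin and R. L. Greenblatt, arXiv:2105.00018; J. De Moor, C. Sadel, and H. Schulz-Baldes, arXiv:2411.11063.

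[12] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[13] P. H. Song and D. Kim, Phys. Rev. B **56**, 12217 (1997).

[14] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[15] B. Simon, Commun. Math. Phys. **89**, 227 (1983).

[16] M. Leadbeater, R. A. Römer, and M. Schreiber, cond-mat/9806255.
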